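\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\Large\bf Painlev\'e--Calogero correspondence by Fourier series}
\end{center}
\begin{center}
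Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Levin and Olshanetsky that the
Painlev\'e VI equation with constants
$(\frac{\nu^2}4,-\frac{\nu^2}4,\frac{\nu^2}4,\frac12-\frac{\nu^2}4)$ is the
reduction of a free Hamiltonian system of ${\rm SL}(2,\C)$ connections on a
torus with a marked point. On a fixed real torus the Cauchy--Riemann operator is
linear in the modulus and diagonal in the Fourier basis. Two divisions and
Parseval's formula then produce the force as the series that defines $\wp'$. The
proof uses no addition theorem and no heat equation, and the Hamiltonian does
not have to be computed as an integral. The same calculation gives the Lax pair
and the Calogero limit, and it represents the solutions as eigenvalues of an
operator linear in time.
\end{abstract}

\section{Introduction}

{\bf 1.} In elliptic coordinates the sixth Painlev\'e equation (PVI) is Newton's
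equation for a potential of Calogero type, and its time is the modulus $\tau$ of
the lattice $\Lambda=\Z+\Z\tau$. For a one-parameter family of constants, Levin
and Olshanetsky \cite{LO} explained this by Hamiltonian reduction. Our proof of
their theorem starts from the series
\begin{equation}\label{wp}
\wp'(2u|\tau)=-2\sum_{\ell\in\Lambda}\frac1{(2u+\ell)^3}.
\end{equation}
It is the inverse-cube force exerted on a particle at $u$ by particles at the
points of $-u+\Lambda$. When $\tau$ is the time, each lattice vector $m+n\tau$
moves uniformly and adds nothing to the acceleration. This suggests treating the
points $\pm u+\ell$ as an infinite \emph{rational} Calogero system. We shall see
that the elementary matrix calculation for the rational system carries over,
with Fourier modes as the basis vectors.

\hd{2. Painlev\'e VI and the theorem.}
The equation $PVI_{\alpha,\beta,\gamma,\delta}$ is
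\begin{multline*}
\frac{d^2X}{dt^2}=\frac12\Big(\frac1X+\frac1{X-1}+\frac1{X-t}\Big)
\Big(\frac{dX}{dt}\Big)^2-\Big(\frac1t+\frac1{t-1}+\frac1{X-t}\Big)\frac{dX}{dt}\\
+\frac{X(X-1)(X-t)}{t^2(t-1)^2}\Big(\alpha+\beta\frac t{X^2}
+\gamma\frac{t-1}{(X-1)^2}+\delta\frac{t(t-1)}{(X-t)^2}\Big).
\end{multline*}
Put $(T_0,\dots,T_3)=(0,1,\tau,1+\tau)$ and $e_j=\wp(T_j/2)$ for $j=1,2,3$. As in
\cite{LO}, we take as known the classical change of variables \cite{Pa,Ma}
$$t=\frac{e_3-e_1}{e_2-e_1},\qquad X=\frac{\wp(u|\tau)-e_1}{e_2-e_1},$$
which turns PVI into
\begin{equation}\label{ell}
(2\pi i)^2\frac{d^2u}{d\tau^2}=\sum_{j=0}^3\alpha_j\,\wp'(u+T_j/2\,|\tau),\qquad
(\alpha_0,\dots,\alpha_3)=(\alpha,-\beta,\gamma,\tfrac12-\delta).
\end{equation}
The singular values $X=0,1,t,\infty$ correspond to $2u\in\Lambda$.

The free system is recalled in Section 2. It depends on a level $\ka\ne0$ and on
an adjoint orbit at each marked point. Call a holomorphic ${\rm SL}(2,\C)$ bundle
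on an elliptic curve \emph{regular} if it is a sum of two non-isomorphic line
bundles of degree zero. These are the generic bundles over which the reduction
is made in \cite{LO}.

\begin{theorem}[Levin--Olshanetsky]
Consider the free system of ${\rm SL}(2,\C)$ connections on a torus with one
marked point, which carries the orbit of $\diag(\la,-\la)$, $\la\in\C$.
\begin{enumerate}
\item[(i)] Over the regular bundles its reduction is the set of $(v,u,\tau)$ with
${\rm Im}\,\tau>0$ and $2u\notin\Lambda$, taken modulo
\begin{equation}\label{rem}
(v,u)\mapsto\pm(v+2\pi i\ka n,\ u+m+n\tau),\qquad m,n\in\Z.
\end{equation}
The reduced two-form is modular invariant and equals
\begin{equation}\label{form}
\omega=\delta v\wedge\delta u-\frac1{2\pi i\ka}\,\delta H\wedge\delta\tau,
\qquad H=\frac{v^2-\la^2\wp(2u|\tau)}2 .
\end{equation}
The equation of motion is
$PVI_{\frac{\nu^2}4,-\frac{\nu^2}4,\frac{\nu^2}4,\frac12-\frac{\nu^2}4}$ with
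$\nu^2=\la^2/(2\ka^2)$.
\item[(ii)] The equations of motion are equivalent to the consistency of the
linear system \eqref{lin}, with the Lax pair \eqref{L}, \eqref{M}. Their
solutions preserve the monodromy.
\item[(iii)] For a solution $u(\tau)$, the points of $\pm u(\tau)+\Lambda$ are the
eigenvalues of the operator \eqref{pencil}, which is built from the Cauchy data
and is linear in $\tau$.
\item[(iv)] Put $\tau=\tau_0+2\pi i\ka s$. As $\ka\to0$ the system and its Lax
equation become those of the two-body elliptic Calogero system with time $s$.
\end{enumerate}
\end{theorem}

\hd{3. Earlier work.}
In \cite{LO} and in the longer accounts \cite{LO2,Ol}, the moment equation is
solved in theta functions, and the Hamiltonian is extracted from the integral of
$\langle L,L\rangle$ against a Beltrami differential. Isomonodromic deformations
on the torus also appear in \cite{KS}. The shortest proof of (ii) that we know is
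Takasaki's \cite{Ta}. He starts from a given Lax pair and verifies it with the
Calogero functional equations and the heat equation; the reduction is not part
of that argument. The Hamiltonian structure is studied through residues and
periods in \cite{Kr2,DDG}, see also \cite{Al}. Loray \cite{Lo} reaches PVI by
descending to the projective line and applying Fuchs' theorem and an Okamoto
symmetry.

Here one calculation, Proposition \ref{core}, replaces both the evaluation of the
Hamiltonian and the verification of the Lax pair. It finds the motion and the
matrix $M$ together. The two-form is then determined by its kernel, and the
functional equation and the heat equation are consequences. Theta functions
occur once, to sum a series and read off its pole. Apart from \eqref{ell}, we
quote only the uniformization of tori and textbook analysis.

Several ideas are borrowed. Section 2 is the reduction of Atiyah and Bott
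\cite{AB} in the form given to it in \cite{LO,Ol}. The model for Proposition
\ref{core} is the projection method for the rational system \cite{OP,KKS}. The
reduction on a torus at the critical level is due to Gorsky and Nekrasov
\cite{GN}, and the Lax matrix to Krichever \cite{Kr1}. The series \eqref{Phi} is
Kronecker's \cite{We}, and $M$ is already written as a convolution in \cite{LO}.
The description of autonomous elliptic systems as periodic arrays of particles
is well known \cite{Po}. What we add is to carry out the non-autonomous reduction
in the Fourier basis, with a moving lattice.

Sections 2--4 contain the proof. Two examples at the end apply it to arbitrary
simple groups and to PVI with four free constants. The explicit Schlesinger
Hamiltonians and the relation to the KZB equations, which \cite{LO} also
discusses, are not treated.

\section{Symplectic reduction}

{\bf 1. The free system.}
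Let $\Sigma$ be a compact Riemann surface with local coordinate $z$, and let
$\Sigma^\circ$ be the complement of the marked points $z_a$. Let $G$ be a complex
simple matrix group with Lie algebra $\mathfrak g$ and invariant form
$\langle\,,\rangle$. Fix adjoint orbits $\mathcal O_a$, with the symplectic forms
$\omega_a([p,\ep],[p,\ep'])=\langle p,[\ep,\ep']\rangle$. A point of the extended
phase space consists of
\begin{itemize}
\item a connection $\ka d+\A$, where $\A=A\,dz+B\,d\bar z$ is a smooth
$\mathfrak g$-valued form on $\Sigma^\circ$ such that $(z-z_a)A$ and $B$ extend
smoothly to $z_a$;
\item points $p_a\in\mathcal O_a$;
\item a complex structure $\bar\p+\mu\p$, where the smooth Beltrami differential
$\mu$, $|\mu|<1$, vanishes near the marked points.
\end{itemize}
Write $\res_a\A$ for the value of $(z-z_a)A$ at $z_a$. In a \emph{smooth family}
all these smooth objects are jointly smooth in the parameters, and the
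neighbourhoods of the $z_a$ can be chosen locally independent of the parameters.
Statements about forms refer to their pullbacks to finite-dimensional smooth
families. Put
\begin{equation}\label{AB}
\omega(\delta_1,\delta_2)=-\frac1{2\pi i\ka}\int_\Sigma
\langle\delta_1\A\wedge\delta_2\A\rangle+\sum_a\omega_a(\delta_1p_a,\delta_2p_a).
\end{equation}
The integral converges absolutely, because $dz\wedge dz=0$. In the variable
$\bar A=(B+\mu A)/\ka$ this closed form reads
$$
\omega=\int_\Sigma\Big(\langle\delta A\wedge\delta\bar A\rangle
-\frac1\ka\langle A,\delta A\rangle\wedge\delta\mu\Big)\frac{d\bar z\wedge dz}{2\pi i}
+\sum_a\omega_a .
$$
Up to normalization this is the free system of \cite{LO}, with times $\mu$ and
with the factors $T^*G$ already reduced to orbits. Its equations of motion are
$\delta A=0$, $\ka\,\delta\bar A=A\,\delta\mu$, $\delta p_a=0$. In other words,
\emph{a free motion changes $\mu$ and leaves $\A$ and the $p_a$ fixed.}

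\hd{2. Symmetries and the quotient.}
The group $\cG_1=C^\infty(\Sigma,G)$ acts by
$$\A\mapsto\A^f=f^{-1}\A f+\ka f^{-1}df,\qquad p_a\mapsto f(z_a)^{-1}p_af(z_a).$$
Its infinitesimal action is $\delta_\ep\A=\ka\,d\ep+[\A,\ep]$,
$\delta_\ep p_a=[p_a,\ep(z_a)]$. Let $F=\ka\,d\A+\A\wedge\A$. Integrate the identity
$\ka\,d\langle\ep,\delta\A\rangle=\langle\delta_\ep\A\wedge\delta\A\rangle
+\langle\ep,\delta F\rangle$
outside small discs around the $z_a$. Stokes' formula gives
\begin{equation}\label{mom}
\omega(\delta_\ep,\delta)=\frac1{2\pi i\ka}\int_{\Sigma^\circ}\langle\ep,\delta F\rangle
+\sum_a\big\langle\ep(z_a),\,\delta(\res_a\A-p_a)\big\rangle .
\end{equation}
So the moment constraints are
\begin{equation}\label{con}
F=0\ \text{ on }\Sigma^\circ,\qquad \res_a\A=p_a .
\end{equation}
They do not involve $\mu$, and free motions preserve them.

Let $\cG_0$ be the group of diffeomorphisms that fix the $z_a$, are holomorphic
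near them, and are homotopic to the identity relative to them. It acts on $\A$
and on the complex structure by pullback. Both groups preserve \eqref{AB} and
\eqref{con}. The \emph{reduced space} is the set of solutions of \eqref{con}
modulo $\cG_1$ and $\cG_0$.

\begin{prop}\label{desc}
The form $\omega$ descends to the reduced space, and the images of free motions
are tangent to its kernel.
\end{prop}

\begin{proof}
By \eqref{mom}, the orbits of $\cG_1$ are tangent to the kernel of $\omega$
restricted to \eqref{con}. When $F=0$, Cartan's formula for the Lie derivative is
\begin{equation}\label{lie}
{\rm Lie}_\xi\A=\ka\,d\ep+[\A,\ep],\qquad \ep=\A(\xi)/\ka .
\end{equation}
If the vector field $\xi$ is holomorphic near each $z_a$ and vanishes at $z_a$,
then $\ep$ is smooth and $\ep(z_a)$ is a multiple of $p_a$. Thus $\xi$ moves $\A$
and $p_a$ exactly as $\delta_\ep$ does. Since \eqref{AB} does not contain $\mu$,
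the orbits of $\cG_0$ and the free motions are tangent to the kernel as well.
\end{proof}

\hd{3. The Lax equation.}
To fix the gauge along a free motion, one replaces the constant flat connection
$\A$ by $\cL=(\vf^*\A)^f$, where $\vf$ and $f$ depend on time.

\begin{prop}\label{laxprop}
Let $f$ be a smooth path in $\cG_1$ and $\vf$ a smooth path of arbitrary
diffeomorphisms fixing the marked points. Then the monodromy of $\cL$ is constant
up to conjugation, and
\begin{equation}\label{lax}
\dot\cL=\ka\,dM+[\cL,M],\qquad\text{where $M$ is smooth and bounded on $\Sigma^\circ$.}
\end{equation}
\end{prop}

\begin{proof}
Isotopies and gauge transformations change the monodromy only by conjugation. By
\eqref{lie}, the equation holds with
$M=f^{-1}\dot f+\ka^{-1}f^{-1}\A(\dot\vf)f$. This is bounded because $\dot\vf$
vanishes at the simple poles of $\A$.
\end{proof}

\section{Genus one -- Painlev\'e VI}

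{\bf 1. The torus and its Fourier modes.}
Now let $G={\rm SL}(2,\C)$ and $\langle a,b\rangle=\frac12{\rm tr}\,ab$. Let
$\Sigma=\mathbb R^2/\Z^2$, with $z=x+\tau_0y$ and marked point $0$. For
${\rm Im}\,\tau>0$ put
$$
w=x+\tau y,\qquad D=\frac{\tau\p_x-\p_y}{2\pi i},\qquad
\chi_\ell=e^{2\pi i(nx-my)}\quad(\ell=m+n\tau\in\Lambda).
$$
Then $D$ is the Cauchy--Riemann operator of the coordinate $w$, and
\begin{equation}\label{D}
D\chi_\ell=\ell\,\chi_\ell,\qquad D(1/w)=\delta_0 ,
\end{equation}
where $\delta_0$ is the Dirac mass. The second equality is Cauchy's formula,
since $d(g\,dw)=2\pi i\,Dg\,dx\wedge dy$. We write
$\hat g(\ell)=\int_\Sigma g\,\chi_{-\ell}\,dx\,dy$.

We use uniformization in the following form (see \cite{EE}). Each $\mu$ determines
a unique $\tau$ and a unique biholomorphism $\vf:(\Sigma,w)\to(\Sigma,\mu)$ that
fixes $0$ and is homotopic to the identity. They depend smoothly on parameters,
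because $w\circ\vf^{-1}$ is the normalized solution of the linear elliptic
equation $(\bar\p+\mu\p)g=0$. Conversely, every $\tau$ occurs, with $\mu$ smooth in
$\tau$. To see this, join the identity to the linear map defined by
$z\circ\vf=w$ through linear maps, and cut off the generating vector field
outside a small disc.

Taking the quotient by $\cG_0$ therefore replaces $(\A,\mu)$ by $(\vf^*\A,\tau)$.
Write
$$\vf^*\A=L\,dw-2\pi i\ka\,\bar L\,dy .$$
Here $\bar L$ is smooth, and $wL$ is smooth near $0$. The holomorphic bundle is
defined by the operator $D+\bar L$, on which $\cG_1$ acts by conjugation. The
bundle is regular precisely when $\bar L$ can be transformed to a constant
$$\bu=\diag(u,-u),\qquad 2u\notin\Lambda .$$

\begin{lem}\label{slice}
In a smooth family regularity is an open condition. Locally, $u$ and the gauge
transformation taking $\bar L$ to $\bu$ can be chosen smoothly.
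\end{lem}

\begin{proof}
Consider the map $(\ep,\bu)\mapsto\bar L=g^{-1}Dg+g^{-1}\bu g$, where $g=e^\ep$.
Here $\ep$ lies in the Sobolev space $W^{3,2}$ and its diagonal has mean zero,
while $\bar L\in W^{2,2}$. The differential at $\ep=0$ is
$\delta\bu+(D+\ad\bu)\,\delta\ep$. It multiplies the Fourier modes of $\delta\ep$
by the nonzero numbers $\ell$ and $\ell\pm2u$, and $\delta\bu$ supplies the
remaining mode. So it is an isomorphism, and the implicit function theorem
applies with $\tau$ as a parameter. The elliptic equation $Dg=g\bar L-\bu g$ then
gives smooth dependence in every $W^{k,2}$.
\end{proof}

\hd{2. The moment equation.}
In this gauge the connection is
\begin{equation}\label{cL}
\cL=L\,dw-2\pi i\ka\,\bu\,dy .
\end{equation}
Its curvature on $\Sigma^\circ$ is $2\pi i\ka\,(DL+[\bu,L])\,dx\wedge dy$. By
\eqref{D}, the constraints \eqref{con} say that $DL+[\bu,L]=p\,\delta_0$, that is,
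\begin{equation}\label{kks}
(\ell+\ad\bu)\,\hat L(\ell)=p\qquad(\ell\in\Lambda).
\end{equation}
The equation for $\ell=0$ shows that $p$ has zero diagonal. The other equations
then show that the diagonal of $L$ is a constant $\bv=\diag(v,-v)$. A constant
diagonal gauge transformation brings $p$ to $\la\sigma$, where
$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Dividing in
\eqref{kks}, we find
\begin{gather}
L=\begin{pmatrix}v&\la\Phi(2u)\\ \la\Phi(-2u)&-v\end{pmatrix},\label{L}\\
\Phi(q)=\sum_{\ell\in\Lambda}\frac{\chi_\ell}{q+\ell}
=e^{2\pi iqy}\,\frac{\theta'(0)\,\theta(w+q)}{\theta(w)\,\theta(q)} .\label{Phi}
\end{gather}
Here $\theta$ is the odd Jacobi theta function, and the series converges as a
distribution. The last equality holds because both sides are periodic and
satisfy $(D+q)\Phi=\delta_0$. It shows that $w\Phi$ is smooth near $0$, jointly
with the parameters. Hence all $(v,u,\tau)$ with $2u\notin\Lambda$ occur, and they
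form a smooth family.

If a gauge transformation relates two connections \eqref{cL}, its columns are
eigenvectors of $D+\bu$. The eigenvalues $\pm u+\ell$ are simple. So the
transformation is $\diag(\chi_\ell,\chi_{-\ell})$ times a constant diagonal or
antidiagonal matrix. These transformations act on $(v,u)$ by \eqref{rem}, and the
reduced space is the one described in (i).

\hd{3. The equations of motion.}
Put $s=(\tau-\tau_0)/(2\pi i\ka)$. A dot denotes the derivative along a path,
taken at fixed $x$ and $y$.

\begin{prop}\label{core}
If the connections \eqref{cL}, \eqref{L} satisfy \eqref{lax} along a smooth path
$(v,u,\tau)$, then
\begin{equation}\label{eom}
\dot u=v\,\dot s,\qquad \dot v=\la^2\wp'(2u|\tau)\,\dot s .
\end{equation}
\end{prop}

\begin{proof}
We have $\dot\cL=\dot L\,dw-2\pi i\ka\,(\dot\bu-\dot sL)\,dy$. Evaluating
\eqref{lax} on the vector fields $D$ and $\p_x$ gives
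\begin{equation}\label{two}
\dot\bu-\dot sL=DM+[\bu,M],\qquad \dot L=\ka\,\p_xM+[L,M].
\end{equation}
Since $M$ is bounded, integration by parts leaves no boundary term at $0$, and we
may take Fourier coefficients. The mean of the diagonal of the first equation
is $\dot u=v\dot s$. Off the diagonal, the first equation is solved by one more
division:
\begin{equation}\label{coef}
\hat L_{12}(\ell)=-\hat L_{21}(-\ell)=\frac\la{2u+\ell},\qquad
\hat M_{12}(\ell)=\hat M_{21}(-\ell)=-\frac{\la\dot s}{(2u+\ell)^2}.
\end{equation}
Now take the mean of the $(1,1)$ entry of the second equation. By Parseval's
formula and \eqref{wp},
$$
\dot v=\int_\Sigma(L_{12}M_{21}-M_{12}L_{21})\,dx\,dy
=-2\la^2\dot s\sum_{\ell\in\Lambda}\frac1{(2u+\ell)^3}=\la^2\wp'(2u|\tau)\,\dot s .
$$
Parseval's formula is valid here because the convolution of an integrable
function with a bounded one is continuous, and by \eqref{coef} its Fourier series
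converges absolutely.
\end{proof}

\hd{4. The reduced form.}
On a fibre $\tau={\rm const}$ we may keep $\vf$ and $p$ fixed. Then \eqref{AB} and
\eqref{cL} give
$$\omega=\int_\Sigma\langle\delta L\wedge\delta\bu\rangle\,dx\,dy=\delta v\wedge\delta u .$$
Through every point there pass free motions with any prescribed $\dot\tau\in\C$.
By Lemma \ref{slice} and Proposition \ref{laxprop} their images satisfy
\eqref{lax}, and hence \eqref{eom}. By Proposition \ref{desc}, the vectors
\eqref{eom} therefore lie in the kernel of $\omega$. They span a complement to
the fibre, so these two properties determine $\omega$:
$$
\omega=\big(\delta v-\la^2\wp'(2u|\tau)\,\delta s\big)\wedge\big(\delta u-v\,\delta s\big)
=\delta v\wedge\delta u-\delta H\wedge\delta s .
$$
This is \eqref{form}. Splitting \eqref{wp} into the four classes $T_j+2\Lambda$, we
can write \eqref{eom} as
$$
(2\pi i)^2\frac{d^2u}{d\tau^2}=\frac{\la^2}{\ka^2}\,\wp'(2u|\tau)
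=\frac{\la^2}{8\ka^2}\sum_{j=0}^3\wp'(u+T_j/2\,|\tau).
$$
This is \eqref{ell} with all $\alpha_j=\nu^2/4$.

Finally, the invariance of \eqref{AB} does not need the homotopy condition in the
definition of $\cG_0$. The other homotopy classes act on \eqref{cL} by the
${\rm SL}(2,\Z)$ substitutions of $(x,y)$, for which $w=(c\tau+d)w'$ and
$y=cw'+y'/(c\tau+d)$. Hence $\omega$ is invariant under
$$
(v,u,\tau)\mapsto\Big((c\tau+d)v-2\pi i\ka cu,\ \frac u{c\tau+d},\
\frac{a\tau+b}{c\tau+d}\Big).
$$
This proves (i).

\section{The linear problem and the Calogero limit}

{\bf 1. The Lax pair.}
From now on the dot is $d/ds$. By uniqueness for \eqref{eom}, every solution is
locally the image of a free motion. By Proposition \ref{laxprop} it preserves the
monodromy of $\cL$ and satisfies \eqref{lax} for some $M$.

The first equation in \eqref{two} determines $M$ up to its diagonal, which must be
constant. Consider the involution $(x,y)\mapsto(-x,-y)$ followed by conjugation
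with $\sigma$. It fixes $\cL$ and changes the sign of that constant. Averaging $M$
over the involution and using \eqref{coef}, we obtain
\begin{equation}\label{M}
M=\la\begin{pmatrix}0&\Phi'(2u)\\ \Phi'(-2u)&0\end{pmatrix},\qquad\Phi'=\p_q\Phi .
\end{equation}
Since $\cL$ is flat, \eqref{lax} is the consistency condition of the system
\begin{equation}\label{lin}
(\ka\p_x+L)\Psi=0,\qquad (D+\bu)\Psi=0,\qquad (\p_s+M)\Psi=0 .
\end{equation}
Conversely, the matrix \eqref{M} is bounded by \eqref{Phi}, so consistency implies
\eqref{eom} by Proposition \ref{core}. This proves (ii).

\begin{rem}
The entries of the second equation in \eqref{two} now read
$\Phi(q)\Phi'(-q)-\Phi'(q)\Phi(-q)=\wp'(q)$ and $2\pi i\,\p_\tau\Phi=\p_x\Phi'$.
These are the functional equation and the heat equation from which the direct
verification starts.
\end{rem}

\begin{rem}
If $2\la/\ka$ is not a nonzero integer, constancy of the monodromy alone implies
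\eqref{eom}. Let $\Psi$ be a smooth family of unimodular fundamental solutions of
$(\ka d+\cL)\Psi=0$ with constant monodromy matrices. Then
$M=-\dot\Psi\Psi^{-1}$ is single-valued and satisfies the equation in \eqref{lax}.
Near $0$ the Frobenius method gives $\Psi=g\,w^{-p/\ka}C$, where $g$ is smooth and
invertible and $C$ does not depend on $x,y$. As $C^{-1}e^{-2\pi ip/\ka}C$ is
constant, $\dot CC^{-1}$ commutes with $e^{-2\pi ip/\ka}$, and hence with $p$. Also
$\dot w/w=\dot\tau y/w$ is bounded. So $M$ is bounded, and Proposition \ref{core}
applies.
\end{rem}

\hd{2. The projection method.}
Let $\cL_0$, $L_0$, $\bu_0$ be the Cauchy data at $\tau_0$, and let $D_0$ be the
operator $D$ for $\tau_0$. At each point of $\Sigma^\circ$ solve $\dot g=gM$ with
$g|_{s=0}=1$. Then $g$ and $g^{-1}$ are smooth and bounded on $\Sigma^\circ$. Both
$\cL$ and $\cL_0^{\,g}$ satisfy the linear equation \eqref{lax} with the same
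initial value, so $\cL=\cL_0^{\,g}$. Evaluating this equality on $D$ gives
\begin{equation}\label{pencil}
g\,(D+\bu)\,g^{-1}=(D_0+\bu_0)+s\,(\ka\p_x+L_0).
\end{equation}
Let both sides act on bounded smooth $\C^2$-valued functions on $\Sigma^\circ$.
Taking Fourier coefficients as before shows that the eigenvalues of $D+\bu$ on
this space are exactly the points of $\pm u+\Lambda$. The right side contains only
the Cauchy data and is linear in $s$. This proves (iii).

\hd{3. The critical level.}
In the time $s$ the form is $\delta v\wedge\delta u-\delta H\wedge\delta s$, and the
equations are
$$\ddot u=\la^2\wp'(2u\,|\,\tau_0+2\pi i\ka s),\qquad \dot L=\ka\,\p_xM+[L,M].$$
The functions $H$, $L$, $M$ contain $\ka$ only through $\tau$. So the equations, and
their local solutions with fixed Cauchy data, are holomorphic at $\ka=0$. There
they become
$$\ddot u=\la^2\wp'(2u|\tau_0),\qquad \dot L=[L,M].$$
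This proves (iv) and completes the proof of the theorem.

\hd{Example 1.}
Let $G$ be any simple group, with Cartan subalgebra $\mathfrak h$ and roots
$\rho$. Take $\bu\in\mathfrak h$ with all $\rho(\bu)\notin\Lambda$. Lemma
\ref{slice} is unchanged. Equation \eqref{kks} forces $p$ to be the sum of its
root components $p_\rho$, and the two divisions give
$$
L=\bv+\sum_\rho\Phi(\rho(\bu))\,p_\rho,\qquad
M=h+\sum_\rho\Phi'(\rho(\bu))\,p_\rho,\qquad \bv,h\in\mathfrak h .
$$
The equations of motion are
$$
\dot\bu=\bv,\qquad \dot\bv=\frac12\sum_\rho\wp'(\rho(\bu))\,[p_\rho,p_{-\rho}],\qquad
\dot p=\Big[p,\ h-\sum_\rho\wp(\rho(\bu))\,p_\rho\Big].
$$
The first two follow as in Proposition \ref{core}. For the third, fix
$q\notin\Lambda$. The Fourier coefficients of $M-\Phi'(q)p$ are $O(|\ell|^{-3})$.
So this function is continuous, and its value at $0$ is
$h+\wp(q)p-\sum_\rho\wp(\rho(\bu))p_\rho$. It remains to integrate \eqref{lax} over
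a circle shrinking to $0$.

The term $h$ generates a residual gauge transformation. Modulo it, the flow has
the Hamiltonian
$\frac12\langle\bv,\bv\rangle-\frac12\sum_\rho\wp(\rho(\bu))\langle p_\rho,p_{-\rho}\rangle$.
For ${\rm SL}(N,\C)$ take the orbit of $p_{jk}=\la(1-\delta_{jk})$, $\la\neq0$. Since
$p+\la I$ has rank one, all points of this orbit with zero diagonal are conjugate
by diagonal matrices. We obtain $\ddot u_j=\la^2\sum_{k\ne j}\wp'(u_j-u_k|\tau)$,
which at $\ka=0$ is the elliptic $N$-body Calogero system.

\hd{Example 2.}
The known linear problem for the general PVI \cite{Zo,Lo} comes from the same
calculation. Take $G={\rm SL}(2,\C)$, mark the four fixed points $z_a$ of
$(x,y)\mapsto(-x,-y)$, and put $p_a=\la_a\sigma$. Admit only fields and symmetries
invariant under the involution used for \eqref{M}. Invariant gauge
transformations preserve the $p_a$. The map $\vf$ is odd by uniqueness, so it
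fixes the $z_a$. Lemma \ref{slice} holds in the invariant subspaces.

In \eqref{kks} and \eqref{coef} the constant $\la$ is replaced by
$\la(\ell)=\sum_a\la_a\chi_\ell(z_a)$, which depends only on $\ell$ modulo
$2\Lambda$. Hence
$$
\ddot u=-2\sum_{\ell\in\Lambda}\frac{\la(\ell)^2}{(2u+\ell)^3}
=\frac18\sum_{j=0}^3\la(T_j)^2\,\wp'(u+T_j/2\,|\tau).
$$
This is \eqref{ell} with $\alpha_j=\la(T_j)^2/(8\ka^2)$. These four constants are
arbitrary, because the characters of $\Lambda/2\Lambda$ are linearly independent.

\end{document}
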